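# Sharp Classification Rates for Hard-Margin SVMs with Arbitrary Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hard-margin support vector machine (SVM) is known to be an optimal learner on finite-dimensional spaces and on balls of a Hilbert space. For a given kernel and margin $\gamma$, the best possible error from $n$ observations is of order $D/n$, where $D$ is the margin-adapted dimension. This quantity can be far smaller than both the dimension and the radius-margin ratio $R^2/\gamma^2$. We settle whether the SVM attains this order for every kernel: it does not. Up to absolute constants, its worst-case expected error equals
$$\frac Dn\cdot\min\Big\{\log\frac nD,\ \log\log\frac{R^2}{\gamma^2D}\Big\},$$
and the iterated logarithm already occurs for one fixed continuous kernel. The upper bound comes from splitting the leave-one-out errors by the size of their Lagrange multipliers and analyzing each part at its own scale. We also show that the loss disappears if the Kolmogorov widths of the kernel decay regularly. For polynomially decaying widths and for the Gaussian kernel, we obtain the optimal order with high probability.

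## 1 Introduction

Support vector machines (Boser et al., 1992) classify separable data by the hyperplane of maximal margin in the feature space of a kernel. Their classical analysis goes back to Vapnik and Chervonenkis (1974), see also Hanneke and Kontorovich (2019). It bounds the expected error by a multiple of $\min\{d,R^2/\gamma^2\}/n$, where $d$ is the dimension of the feature space, $R$ is the radius of the data and $\gamma$ is the margin. For a long time it was open whether these bounds hold with high probability without additional logarithms. This was proved for the dimension bound by Bousquet et al. (2020), and for the radius-margin bound by Hanneke and Kontorovich (2021, 2026). The SVM is therefore optimal if the feature vectors range over all of $\mathbb R^d$ or over a whole ball of a Hilbert space.

A typical kernel is in neither situation. Its feature vectors span an infinite-dimensional space, but they stay close to subspaces of small dimension. Bounds that exploit this are based on the fat-shattering dimension (Shawe-Taylor et al., 1998), on eigenvalues (Schölkopf et al., 1999), or on approximation theory (Belkin, 2018). Sabato et al. (2010) introduced the margin-adapted dimension $D$ and showed that it controls the sample complexity of large-margin learning up to logarithmic factors. The one-inclusion graph predictor achieves the order $D/n$ with no such factors (Haussler et al., 1994; Alon et al., 2021). These results leave open the kernel version of the optimality question: *is the SVM itself optimal, up to a constant, for every kernel?*

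We answer this question in the negative and determine the exact worst-case loss. The SVM can lose the full factor $\log(n/D)$, as the worst empirical risk minimizer in a VC class does. On the other hand, it never loses more than an iterated logarithm of $R/\gamma$. To prove the upper bound, we divide the leave-one-out errors into those with large Lagrange multipliers, which are controlled by the margin, and several bands with small multipliers, each of which is controlled by a dimension count. An explicit construction shows that the contributions of the bands can add up. The same analysis proves optimality for all kernels that satisfy a mild regularity condition. Finally, we extend the two high-probability bounds mentioned above to kernels with polynomially and rapidly decaying widths. In particular, the SVM with Gaussian kernel is an optimal learner.

Section 2 introduces the setting and the assumptions. Section 3.1 presents the results and explains where the iterated logarithm comes from, and Section 3.2 compares them with earlier bounds. The main results are proved in Section 4.1, using the counting bounds of Section 4.2 and the construction of Section 4.3. Facts on shattering and some technical lemmas are collected in the appendices.

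## 2 Preliminaries

Throughout, we make the following assumption.

**(H)** $k(x,x')=\langle\Phi(x),\Phi(x')\rangle$ is a kernel on $X$, where $\Phi$ is a measurable map into a separable real Hilbert space $H$ and $R:=\sup_x\|\Phi(x)\|<\infty$.

We write $f(x):=\langle f,\Phi(x)\rangle$ for $f\in H$. For a distribution $P$ on $X\times\{-1,1\}$, the risk of a function $f$ is $\mathcal R_P(f):=P(yf(x)\le0)$. For $0<\gamma\le R$, let $\mathcal P_\gamma$ be the set of all $P$ for which some $f\in H$ with $\|f\|\le1/\gamma$ satisfies $yf(x)\ge1$ almost surely. Given a sample $S=((x_i,y_i))_{i\le n}\sim P^n$, the hard-margin SVM without offset is
$$f_S:=\arg\min\{\|f\|: y_if(x_i)\ge1\text{ for all }i\le n\}.$$
We compare its worst-case error with that of the best learning method $\mathcal A$ for the same kernel and margin:
$$\mathcal E^{\rm svm}_n(\gamma):=\sup_{P\in\mathcal P_\gamma}\mathbb E\,\mathcal R_P(f_S),\qquad \mathcal E^*_n(\gamma):=\inf_{\mathcal A}\sup_{P\in\mathcal P_\gamma}\mathbb E\,\mathcal R_P(\mathcal A(S)).$$

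The *Kolmogorov widths* of the kernel and the *margin-adapted dimension* of Sabato et al. (2010) are
$$\rho_d:=\inf_{\dim V\le d}\ \sup_{x\in X}\operatorname{dist}(\Phi(x),V),\qquad D(\gamma):=\min\{d\ge1:\rho_d\le\gamma\sqrt d\},$$
where $V$ runs over linear subspaces of $H$. Note that $\rho_0=R$, that $D(\gamma)\le\min\{\dim H,\lceil R^2/\gamma^2\rceil\}$, and that $\rho_D\le\gamma\sqrt D$ for all $D\ge D(\gamma)$. Projecting onto the closed span of $\Phi(X)$ shows that none of these quantities depends on the choice of the feature map. Some of our results use one of the following conditions.

**(R)** All widths are positive, and there is a $\kappa\ge1$ such that $\rho_{\lfloor d/2\rfloor}\,\rho_{2d}\le\kappa\rho_d^2$ for $d=1,2,4,8,\dots$

**(P)** There are $A>0$ and $\beta\ge0$ such that $\rho_d\le A(d+1)^{-\beta}$ for all $d\ge0$.

Condition **(R)** excludes a steep drop of the widths followed by a plateau. It holds, for example, if $\rho_d$ is of the order $d^{-\beta}(\ln d)^b$, $\exp(-(\ln d)^2)$ or $\exp(-d^\beta)$ with $\beta>0$.

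We also need some notation for finite samples. Let $[N]:=\{1,\dots,N\}$. We call vectors $z_j=y_j\Phi(x_j)$, $j\in[N]$, *admissible* if some $f$ with $\|f\|\le1/\gamma$ satisfies $\langle f,z_j\rangle\ge1$ for all $j$. For $J\subset[N]$, let $w(J)$ be the vector of minimal norm with $\langle w(J),z_j\rangle\ge1$ for all $j\in J$. By the Karush–Kuhn–Tucker conditions, a vector $w$ satisfying these constraints equals $w(J)$ if and only if there are multipliers $\alpha_j$ with
$$w=\sum_{j\in J}\alpha_jz_j,\qquad\alpha_j\ge0,\qquad\langle w,z_j\rangle=1\ \text{ whenever }\alpha_j>0.\tag{1}$$
In this case $\sum_j\alpha_j=\|w\|^2\le\gamma^{-2}$. We write $w_I:=w([N]\setminus I)$. Following Hanneke and Kontorovich (2026), we consider the families of *deletion sets*
$$\mathcal F_q:=\{I\subset[N]:|I|=q\text{ and }\langle w_I,z_i\rangle\le0\text{ for all }i\in I\}.$$
An index $i$ with $\{i\}\in\mathcal F_1$ is a *leave-one-out error*.

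Let $H_0$ be the span of $z_1,\dots,z_N$. By projection onto $H_0$ and compactness, there is for every $d$ a subspace $V\subset H_0$ with $\dim V\le d$ such that
$$z_j=z_j'+z_j'',\qquad z_j'\in V,\qquad\|z_j''\|\le\rho_d,\qquad j\in[N].\tag{2}$$
Finally, $\operatorname{Log}t:=\max\{1,\ln t\}$, and $\simeq$ denotes equality up to positive constant factors.

## 3 Classification Rates

### 3.1 Learning Rates for Hard-Margin SVMs

We first record the benchmark against which the SVM has to be measured. Its upper bound follows from known results.

**Lemma 1.** *We have $\mathcal E_n^*(\gamma)\le6D(\gamma)/n$. If $n\ge D(\gamma)\ge33$, then also $\mathcal E_n^*(\gamma)\ge D(\gamma)/(270\,n)$.*

Our main result determines how far the SVM can fall behind this benchmark.

**Theorem 2.** *For integers $n,D\ge1$ and a real number $Q>0$, let*
$$\Lambda:=\min\{\operatorname{Log}(n/D),\ \operatorname{Log}\operatorname{Log}(Q/D)\}.$$

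*i) For every kernel and every margin with $D(\gamma)\le D$ and $R^2/\gamma^2\le Q$, we have*
$$\mathcal E_n^{\rm svm}(\gamma)\le60\,\frac{D\Lambda}{n}.$$

*ii) Whenever $n\ge D\ge3$ and $Q\ge D$, there are a kernel on a finite set and a margin with $D(\gamma)\le D$ and $R^2/\gamma^2\le Q$ such that*
$$\mathcal E_n^{\rm svm}(\gamma)\ge\frac1{320}\,\frac{D\Lambda}{n}.$$

The loss cannot be absorbed into a constant that depends on the kernel.

**Corollary 3.** *There are a continuous kernel on $[0,1]$ with $R\le1$ and margins $\gamma_i\to0$ such that, for every $i$ and all sufficiently large $n$,*
$$\mathcal E_n^{\rm svm}(\gamma_i)\ \ge\ \frac{D(\gamma_i)}{256\,n}\ln\ln\frac1{\gamma_i}\ \ge\ \frac{\mathcal E_n^*(\gamma_i)}{1536}\ln\ln\frac1{\gamma_i}.$$

**Remark 4.** For $D=3$ and sufficiently large $Q$, Theorem 2 gives learning problems on which the error $18/n$ is achievable, whereas the SVM has an error of order $(\ln n)/n$.

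Let us explain where the iterated logarithm comes from. The expected error of the SVM is the expected fraction of leave-one-out errors among $n+1$ observations. To each such error $i$ we attach the length $\alpha_i^{-1/2}$. At most $t^2/\gamma^2$ errors have length less than $t$, because the multipliers sum to at most $\gamma^{-2}$. This is the classical radius-margin argument, and it gives the order $D$ for $t\simeq\gamma\sqrt D$. For errors of greater length, the components $z_j''$ in (2) act only as a perturbation, so one can hope for a dimension count. The next lemma provides such a count within one band of lengths.

**Lemma 5.** *Let $z_1,\dots,z_N$ be admissible and let $\alpha_1,\dots,\alpha_N$ be multipliers of $w([N])$. Every leave-one-out error $i$ satisfies $\alpha_i\ge R^{-2}$. Moreover, if $t,t'>0$ and $d\ge0$ satisfy $2\rho_dt'\le t^2$, then at most $8d$ leave-one-out errors satisfy $t\le\alpha_i^{-1/2}<t'$.*

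In units of $2\rho_d$, a band reaches from a length to its square. Hence about $\log\log(R/(\gamma\sqrt D))$ bands cover the remaining errors. For the lower bound we arrange feature vectors in a binary tree. Each observed node moves the SVM solution slightly, and each level of the tree is sensitive to much smaller movements than the previous one. In this way three coordinates produce errors on all levels.

If the widths decay regularly, the later bands can be treated with subspaces of geometrically decreasing dimension, and nothing is lost. This is the first part of the next theorem. The other two parts give bounds with high probability.

**Theorem 6.** *Let $n\ge1$, $\tau\ge1$ and $P\in\mathcal P_\gamma$.*

*i) If **(R)** holds, then $\mathcal E_n^{\rm svm}(\gamma)\le(4\kappa^2+64)D(\gamma)/n$.*

*ii) If **(P)** holds, then with probability at least $1-e^{-\tau}$,*
$$\mathcal R_P(f_S)\le\frac{c_\beta}{n}\Big((A/\gamma)^{\frac2{2\beta+1}}+\tau\Big),$$
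*where $c_\beta$ depends only on $\beta$.*

*iii) If $\rho_d\le\gamma^2/(7R)$, then $\mathcal R_P(f_S)\le30(d+\tau)/n$ with probability at least $1-e^{-\tau}$.*

If $\rho_d\simeq d^{-\beta}$, the bound in ii) is of the order $(D(\gamma)+\tau)/n$. Part iii) gives this order for the Gaussian kernel.

**Corollary 7.** *Let $k(x,x')=\exp(-b\|x-x'\|^2)$ on $[0,1]^p$ with $b>0$, and let*
$$G(\gamma):=\Big(\frac{\ln(1/\gamma)}{\ln\ln(1/\gamma)}\Big)^p.$$
*For all sufficiently small $\gamma$ we have $D(\gamma)\simeq G(\gamma)$ and, for $n\ge D(\gamma)$,*
$$\mathcal E_n^{\rm svm}(\gamma)\simeq\mathcal E_n^*(\gamma)\simeq G(\gamma)/n.$$
*Moreover, for $P\in\mathcal P_\gamma$ and $\tau\ge1$, we have $\mathcal R_P(f_S)\le c\,(G(\gamma)+\tau)/n$ with probability at least $1-e^{-\tau}$. All constants depend only on $b$ and $p$.*

**Remark 8.** Theorem 2 and Theorem 6 i) concern the expected error. We do not prove the corresponding high-probability bounds with an additive term $\tau/n$ in that generality. All results are for the SVM without offset.

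### 3.2 Comparison of Rates

All comparisons below refer to distributions in $\mathcal P_\gamma$.

**Dimension and radius-margin bounds.** Bousquet et al. (2020) prove the order $(\dim H+\tau)/n$. Hanneke and Kontorovich (2026) prove the order $(R^2/\gamma^2+\tau)/n$, even with the empirical radius and margin. In our setting, the first bound is Theorem 6 iii) with $d=\dim H$, and the second is Theorem 6 ii) with $\beta=0$ and $A=R$. For $\rho_d\simeq d^{-\beta}$ with $\beta>0$, the first bound is void and we improve the second by a power of $\gamma$. For the Gaussian kernel we replace $\gamma^{-2}$ by a power of $\ln(1/\gamma)/\ln\ln(1/\gamma)$. ◀

**Uniform margin bounds.** The bound of Shawe-Taylor et al. (1998), combined with the estimate of the fat-shattering dimension by Sabato et al. (2010), gives the order $D(\gamma)\ln^2(n)/n$. Theorem 2 replaces $\ln^2n$ by $\Lambda$, which stays bounded as $n\to\infty$, and shows that no further improvement in terms of $n$, $D$ and $R/\gamma$ is possible. The lower bound concerns the uniquely determined SVM solution, so it does not rely on an unfavorable choice among several large-margin classifiers. ◀

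**Covering numbers.** A union bound over a net of the unit ball of $H$ in the supremum norm also avoids logarithms in $n$. For Sobolev kernels on a cube, this classical argument already gives the order in Theorem 6 ii). For the Gaussian kernel, the logarithm of the covering number is of the order $G(\gamma)\ln(1/\gamma)$, see Kühn (2011). Corollary 7 removes the factor $\ln(1/\gamma)$ and gives the minimax order. ◀

## 4 Proofs

### 4.1 Proofs of the Main Results

**Proof of Lemma 1.** Consider the partial functions that equal $\operatorname{sign}f(x)$ on $\{|f|\ge1\}$ and are undefined elsewhere, where $\|f\|\le1/\gamma$. By Lemma 14 i), this class has VC dimension at most $6D(\gamma)$. For a class of partial functions of VC dimension $v$, the one-inclusion graph predictor has expected error at most $v/(n+1)$ on every realizable distribution (Haussler et al., 1994; Alon et al., 2021). This proves the upper bound.

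The lower bound uses a standard argument. Suppose that $v\ge2$ points are $\gamma$-shattered in the sense of Appendix A. Give the mass $\mu:=\min\{1/v,1/(n+1)\}$ to each of $v-1$ of them and the remaining mass to the last one, and choose their labels uniformly at random. On a point that was not observed, every method errs with probability at least $1/2$. Hence
$$\mathcal E_n^*(\gamma)\ge\tfrac12(v-1)\mu(1-\mu)^n\ge\frac{v-1}{2e}\min\Big\{\frac1v,\frac1{n+1}\Big\}.\tag{3}$$
By Lemma 14 ii) we may take $v=\lfloor(D(\gamma)-1)/16\rfloor$. For $n\ge D(\gamma)\ge33$ we have $v-1\ge D(\gamma)/48$ and $96e(n+1)\le270n$. ∎

**Proof of Lemma 5.** Let $w:=w([N])$ and let $i$ be a leave-one-out error. Then $\alpha_i>0$, since otherwise (1) would give $w_{\{i\}}=w$. Define
$$\xi_i:=1-\langle w_{\{i\}},z_i\rangle\ge1,\qquad u_i:=(w-w_{\{i\}})/\xi_i.$$
By (1) we have $\langle u_i,z_i\rangle=1$, and $\langle u_i,z_j\rangle\le0$ for all $j\ne i$ with $\alpha_j>0$. Since $w$ satisfies the constraints defining $w_{\{i\}}$, we have $\langle w_{\{i\}},w-w_{\{i\}}\rangle\ge0$. This gives $\|u_i\|^2\le\xi_i\|u_i\|^2\le\langle w,u_i\rangle$. Inserting $w=\sum_j\alpha_jz_j$, we obtain
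$$\|u_i\|^2+\sum_{j\ne i}\alpha_j|\langle u_i,z_j\rangle|\le\alpha_i.\tag{4}$$
As $1=\langle u_i,z_i\rangle\le R\|u_i\|$, the classical bound $\alpha_i\ge R^{-2}$ follows.

Now let $J$ be the set of leave-one-out errors with $t\le\alpha_i^{-1/2}<t'$, and let $m:=|J|$. Consider the matrix
$$M_{ij}:=\langle u_i/\alpha_i,\ \alpha_jz_j\rangle,\qquad i,j\in J.$$
Its diagonal entries equal $1$. By (4), the absolute values of the other entries in each row sum to at most $1$. Hence $\operatorname{tr}M=m$, and the Frobenius norm satisfies $\|M\|_F^2\le2m$.

The decomposition (2) gives $M=M'+M''$ with $\operatorname{rank}M'\le d$ and $M''_{ij}=\langle u_i/\alpha_i,\alpha_jz_j''\rangle$. By (4), $\|u_i/\alpha_i\|\le\alpha_i^{-1/2}<t'$. Also $\|\alpha_jz_j''\|\le\rho_dt^{-2}$. So $M''$ is a product of two matrices with Frobenius norms at most $\sqrt m\,t'$ and $\sqrt m\,\rho_dt^{-2}$, and its nuclear norm is at most $m/2$. Let $\Pi$ be the orthogonal projection onto $\ker M'$. Since $\mathrm{id}-\Pi$ has rank at most $d$,
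$$m=\operatorname{tr}(M''\Pi)+\operatorname{tr}\big(M(\mathrm{id}-\Pi)\big)\le m/2+\sqrt{2md}.$$
Therefore $m\le8d$. ∎

**Proof of Theorem 2.** *i)* Theorem 11 i) and Lemma 9 give
$$\mathcal E_n^{\rm svm}(\gamma)\le8e^2D\operatorname{Log}(n/D)/n\le60D\operatorname{Log}(n/D)/n.$$
For the other term of the minimum, let $\rho:=\gamma\sqrt D\ge\rho_D$ and $t_l:=2\rho\cdot2^{2^l}$. Then $2\rho t_{l+1}=t_l^2$ and $t_0^2/\gamma^2=16D$. Let $L\ge0$ be minimal with $t_L>R$. If $L\ge1$, then $2^{2^{L-1}}\le R/\rho\le\sqrt{Q/D}$, and therefore
$$L\le\log_2\log_2(Q/D)\le2\operatorname{Log}\operatorname{Log}(Q/D).$$
Theorem 10 with $d_l:=D$ now yields
$$\mathcal E_n^{\rm svm}(\gamma)\le(16+8L)D/n\le32D\operatorname{Log}\operatorname{Log}(Q/D)/n.$$

*ii)* If $\Lambda<20$, take $D$ orthonormal feature vectors and $\gamma:=D^{-1/2}$. Then $D(\gamma)\le D$ and $R^2/\gamma^2=D\le Q$. The $D$ points are $\gamma$-shattered, so (3) gives
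$$\mathcal E_n^{\rm svm}(\gamma)\ge\frac{D-1}{2e(n+1)}\ge\frac D{4en}\ge\frac{D\Lambda}{320\,n}.$$
If $\Lambda\ge20$, let $m:=\lfloor D/3\rfloor\ge D/5$, and let $L$ be the largest integer with
$$2^{2L+3}\le n/D\qquad\text{and}\qquad2^{36\cdot4^L}\le Q/D.$$
Then $L\ge\Lambda/\ln4-4\ge\Lambda/2$. Take the set of Theorem 13 and $\gamma:=(2m)^{-1/2}$. Since $\rho_{3m}\le1\le\gamma\sqrt{3m}$, we have $D(\gamma)\le3m\le D$. Moreover, $R^2/\gamma^2\le2m\cdot2^{36\cdot4^L}\le Q$. Theorem 13 gives $\mathcal E_n^{\rm svm}(\gamma)\ge mL/(32n)\ge D\Lambda/(320n)$. ∎

**Proof of Corollary 3.** We construct finite sets $K_1,K_2,\dots$ in mutually orthogonal spaces, starting with $\gamma_0:=1$. Let $m_i:=1+\sum_{j<i}|K_j|$. Let $K_i$ be the set of Theorem 13 for the parameters $m_i$ and $L_i$, multiplied by $\theta_i:=\gamma_{i-1}2^{-18\cdot4^{L_i}}$, and put $\gamma_i:=\theta_i/\sqrt{2m_i}$. Here $L_i$ is chosen so large that $\ln\ln(1/\gamma_i)\le2L_i$, which is possible since $\ln4<2$.

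The vectors in $K_i$ have norm at most $\gamma_{i-1}$, and $\gamma_i\to0$. List the elements of $K_1,K_2,\dots$ in this order as $\Phi(1),\Phi(1/2),\Phi(1/3),\dots$, interpolate linearly, and put $\Phi(0):=0$. This defines a continuous feature map on $[0,1]$ with $R\le1$.

Fix $i$. Let $V$ be spanned by $K_1,\dots,K_{i-1}$ and the $3m_i$-dimensional subspace associated with $K_i$. Then $\dim V\le4m_i$. The points of $K_i$ are within distance $\theta_i=\gamma_i\sqrt{2m_i}$ of $V$, and the points of all later sets have norm at most $\gamma_i$. The distance to $V$ is a convex function, so $D(\gamma_i)\le4m_i$. For large $n$, Theorem 13 gives $\mathcal E_n^{\rm svm}(\gamma_i)\ge m_iL_i/(32n)$. This implies the first inequality, and Lemma 1 gives the second. ∎

**Proof of Theorem 6.** *i)* Let $d_1$ be the smallest power of two with $d_1\ge D(\gamma)$, and let $L:=1+\log_2d_1$. Put $d_l:=2^{1-l}d_1$ for $0\le l\le L$ and $d_{L+1}:=0$. Let $t_l:=2\kappa\rho_{d_{l+1}}$. For $l<L$, condition **(R)** with $d=d_{l+1}$ gives
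$$2\rho_{d_l}t_{l+1}=4\kappa\rho_{d_l}\rho_{d_{l+2}}\le t_l^2.$$
Furthermore, $t_L=2\kappa R>R$, $t_0^2/\gamma^2\le4\kappa^2D(\gamma)$, and $\sum_ld_l\le4d_1\le8D(\gamma)$. The claim follows from Theorem 10.

Parts *ii)* and *iii)* follow by applying Lemma 9 to Theorem 11 ii) and iii). For the constant in iii), note that $e^2(2d+3+\tau)\le30(d+\tau)$. ∎

**Proof of Corollary 7.** Here $R=1$. By Lemma 17, both $D(\gamma)$ and the smallest $d$ with $\rho_d\le\gamma^2/7$ are of the order $G(\gamma)$ as $\gamma\to0$. Theorem 11 iii) and Lemma 9 give the two upper bounds, and Lemma 1 gives the lower bound. ∎

### 4.2 Bounds on the Number of Deletion Sets

Let $P\in\mathcal P_\gamma$ and draw $N=n+q$ independent observations. The corresponding vectors are almost surely admissible. The moment $\mathbb E\,\mathcal R_P(f_S)^q$ is the probability that the SVM trained on the first $n$ observations errs on all the others. By exchangeability,
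$$\mathbb E\,\mathcal R_P(f_S)^q=\binom{n+q}q^{-1}\mathbb E|\mathcal F_q|.\tag{5}$$
For $q=1$ this is the classical leave-one-out identity. Its use for large $q$, as in the next lemma, follows Hanneke and Kontorovich (2026).

**Lemma 9.** *Let $n\ge1$ and $G>0$. Suppose that $|\mathcal F_q|\le e^{G+q}$ for all $q\ge1$ and all admissible $z_1,\dots,z_{n+q}$. Then $\mathcal E_n^{\rm svm}(\gamma)\le e^2\lceil G\rceil/n$. Moreover, for $P\in\mathcal P_\gamma$ and $\tau>0$, we have $\mathcal R_P(f_S)\le e^2\lceil G+\tau\rceil/n$ with probability at least $1-e^{-\tau}$.*

**Proof.** Since $\binom{n+q}q\ge(n/q)^q$, identity (5) gives $\mathbb E\,\mathcal R_P(f_S)^q\le e^G(eq/n)^q$. Apply Jensen's inequality with $q=\lceil G\rceil$, and Markov's inequality with $q=\lceil G+\tau\rceil$. ∎

#### 4.2.1 Deleting One Observation

**Theorem 10 (Leave-one-out bound).** *Let $L\ge0$. Suppose that $t_0,\dots,t_L>0$ and integers $d_0,\dots,d_{L-1}\ge0$ satisfy $t_L>R$ and $2\rho_{d_l}t_{l+1}\le t_l^2$ for all $l<L$. Then*
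$$\mathcal E_n^{\rm svm}(\gamma)\le\frac1{n+1}\Big(\frac{t_0^2}{\gamma^2}+8\sum_{l<L}d_l\Big).$$

**Proof.** Since $\sum_j\alpha_j\le\gamma^{-2}$, at most $t_0^2/\gamma^2$ indices satisfy $\alpha_i>t_0^{-2}$. By Lemma 5, every other leave-one-out error satisfies $t_0\le\alpha_i^{-1/2}\le R<t_L$. It therefore satisfies $t_l\le\alpha_i^{-1/2}<t_{l+1}$ for some $l<L$. Again by Lemma 5, there are at most $8d_l$ such errors for each $l$. Now use (5) with $q=1$. ∎

#### 4.2.2 Deleting Many Observations

**Theorem 11 (Number of deletion sets).** *Let $z_1,\dots,z_N$ be admissible, where $N=n+q$.*

*i) If $D\ge D(\gamma)$, then $|\mathcal F_q|\le\exp(7D\operatorname{Log}(n/D)+q)$.*

*ii) If **(P)** holds, then $|\mathcal F_q|\le\exp\big(c_\beta(A/\gamma)^{2/(2\beta+1)}+q\big)$.*

*iii) If $\rho_d\le\gamma^2/(7R)$, then $|\mathcal F_q|\le2^{2d+2+q}$.*

**Proof.** *i)* Suppose that the set family $\mathcal F_q$ shatters $W\subset[N]$. Given signs $(\sigma_j)_{j\in W}$, choose $I,I'\in\mathcal F_q$ with $I\cap W=\{j:\sigma_j=-1\}$ and $I'\cap W=\{j:\sigma_j=1\}$. Then $\sigma_j\langle w_I-w_{I'},z_j\rangle\ge1$ on $W$, and $\|w_I-w_{I'}\|\le2/\gamma$. Thus the points indexed by $W$ are $(\gamma/2)$-shattered, and $|W|\le6D$ by Lemma 14 i). With $\theta:=\min\{1,D/n\}$, the Sauer–Shelah lemma gives
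$$|\mathcal F_q|\le\sum_{i\le6D}\binom Ni\le\theta^{-6D}(1+\theta)^{N}\le\exp\big(6D\operatorname{Log}(n/D)+D+q\big).$$

For the other two parts we use the counting principle of Clarkson and Shor (1989): if a random set equals each member of $\mathcal F_q$ with probability at least $\delta$, then $|\mathcal F_q|\le1/\delta$. We also use that, for $I\in\mathcal F_q$,
$$\|u-w_I\|<\frac1{2R}\quad\Longrightarrow\quad I=\{j:\langle u,z_j\rangle<1/2\}.\tag{6}$$

*iii)* Choose $J\subset[N]$ uniformly at random and output $\{j:\langle w(J),z_j\rangle<1/2\}$. Fix $I\in\mathcal F_q$ and let $T$ be the set of Lemma 15 for $m=1$. With probability at least $2^{-q-2d-2}$ we have $T\subset J\subset[N]\setminus I$. In this case $\|w(J)-w_I\|\le3/(7R)$, and by (6) the output is $I$.

*ii)* Let $d:=\lceil(A/\gamma)^{2/(2\beta+1)}\rceil$, so that $\rho_d\le\gamma\sqrt d$. Put $r_l:=2^{-l}/\gamma$, and let $L$ be minimal with $r_L<1/(2R)$. Let $U_0,\dots,U_{L-1}$ be independent random vectors as in Lemma 16, with parameters $r=r_l$ and $\lambda=2l+2$. Denote the corresponding integers by $h_l$. Starting from $u_0:=0$, define
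$$J_l:=\{j:\langle u_l+U_l,z_j\rangle>1/2\},\qquad u_{l+1}:=w(J_l),$$
and output $\{j:\langle u_L,z_j\rangle<1/2\}$.

Fix $I\in\mathcal F_q$ and let $T_l$ be the set of Lemma 15 for $m=9\cdot4^{l+1}d$. Then $|T_l|\le39\cdot4^ld$, and $T_l\subset J_l\subset[N]\setminus I$ implies $\|u_{l+1}-w_I\|\le r_{l+1}$.

We have $\|u_0-w_I\|\le r_0$. Whenever $\|u_l-w_I\|\le r_l$, we apply Lemma 16 with $u=w_I-u_l$ and $W=I\cup T_l$. It shows that $T_l\subset J_l\subset[N]\setminus I$ has conditional probability at least
$$\exp\big(-7(\beta+1)h_l-2(q+39\cdot4^ld)e^{-2l-2}\big).$$
If this event occurs in all $L$ steps, the output is $I$ by (6). It remains to sum the exponents. We have
$$h_l\le1+d\big(2^{2-l}\sqrt{2l+2}\big)^{2/(2\beta+1)},\qquad L\le2+\log_2(R/\gamma)\le2+(\beta+\tfrac12)\log_2d,$$
where we used $R\le A$. Hence $\sum_{l<L}h_l$ is at most $d$ times a constant depending on $\beta$. Moreover, $\sum_l2e^{-2l-2}<1$ and $\sum_l4^le^{-2l}<\infty$. Finally, $A\ge\gamma$ gives $d\le2(A/\gamma)^{2/(2\beta+1)}$. So the output is $I$ with probability at least $\exp(-c_\beta(A/\gamma)^{2/(2\beta+1)}-q)$. ∎

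### 4.3 A Construction with Errors on Every Scale

Fix $L\ge1$. We call binary words of length less than $L$ *nodes* and words of length $L$ *leaves*. We write $v\preceq\omega$ if $v$ is a prefix of $\omega$. For a word $v$ of length $|v|$, let
$$s_v:=\sum_{j=1}^{|v|}v_j\varepsilon_j,\qquad\text{where }\varepsilon_l:=2^{-12\cdot4^l}.$$
Note that $\varepsilon_{l+1}=\varepsilon_l^4$. We work in the orthogonal sum of $\mathbb R^3$ and a space with one unit vector $e_v$ for each node. In $\mathbb R^3$ define
$$z_*:=(1,0,0),\qquad\pi(s):=(1,\ s,\ \tfrac12+s^2),\qquad\ell_{a,b}:=(ab-\tfrac12,\ -a-b,\ 1).$$
Then $\langle\pi(s),z_*\rangle=1$ and $\langle\pi(s),\ell_{a,b}\rangle=(s-a)(s-b)$.

For a node $v$ of length $l$, put
$$a_v:=s_v-\varepsilon_l/2,\qquad b_v:=s_{v1}+\eta_v,\qquad B_v:=8/(\varepsilon_l\varepsilon_{l+1}),$$
where $\eta_v\in[0,\varepsilon_{l+1}]$ will be chosen below. All of $s_v,a_v,b_v$ lie in $[-\varepsilon_0,\varepsilon_0]$. Our $2^{L+1}$ feature vectors are $z_*$ and
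$$z_v:=z_*+B_v\ell_{a_v,b_v}+e_v\quad\text{for nodes }v,\qquad z_\omega:=z_*+\ell_{s_\omega,s_\omega}\quad\text{for leaves }\omega.$$
All of them carry the label $+1$. This is only for convenience, since replacing $(z,+1)$ by $(-z,-1)$ changes nothing.

**Lemma 12 (Solutions along the tree).** *The numbers $\eta_v$ can be chosen such that the following holds for every leaf $\omega$. Suppose that a set of the feature vectors above contains $z_*$, $z_\omega$ and all $z_v$ with $v1\preceq\omega$, but no $z_v$ with $v0\preceq\omega$. Then its SVM solution $w$ satisfies $\langle w,z_v\rangle\le-1$ for all nodes $v$ with $v0\preceq\omega$.*

**Proof.** *Step 1: Choice of $\eta_v$.* For nodes $u$ let $g_u(s):=\max\{0,(s-a_u)(b_u-s)\}$. For words $v$ define the continuously differentiable function
$$\phi_v(s):=s^2+(\tfrac12+s^2)^2+\sum_{u:\,u1\preceq v}B_u^2g_u(s)^2.$$
We choose the $\eta_v$ by induction on $|v|$ such that
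$$\phi_v'(s_v)=0\ \text{ for all words }v,\qquad B_v^2g_v(s_{v1})\le2^8\varepsilon_{|v|}\ \text{ for all nodes }v.\tag{7}$$

We begin with an estimate for a node $u$ that holds for every choice of $\eta_u$. Write $\Delta:=\varepsilon_{|u|}/2$ and $\varepsilon:=\varepsilon_{|u|+1}\le\Delta/5$, so that $B_u=4/(\Delta\varepsilon)$. On $(s_{u1},b_u)$ we have $\Delta\le-g_u'\le\Delta+2\varepsilon$ and $g_u\le2\Delta\varepsilon$. Hence
$$(g_u^2)''=2(g_u')^2-4g_u\in[0,4\Delta^2]$$
on this interval, while $g_u=0$ on $[b_u,\infty)$. Consequently, on $[s_{u1},\infty)$ the function $g_u$ is nonincreasing, and $(B_u^2g_u^2)'$ is nondecreasing with Lipschitz constant $64\varepsilon_{|u|+1}^{-2}$.

For the empty word we have $s_v=0$ and $\phi_v'(0)=0$. Now let $v$ be a node of length $l$ with $\phi_v'(s_v)=0$. Since $\phi_{v0}=\phi_v$ and $s_{v0}=s_v$, only the child $v1$ needs attention. The first two terms of $\phi_v$ have second derivative $4+12s^2\le5$ on $[s_v,s_{v1}]$. Together with the estimate above, this gives
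$$0\le\phi_v'(s_{v1})\le\varepsilon_{l+1}\Big(5+64\sum_{j=1}^l\varepsilon_j^{-2}\Big)\le2^8\varepsilon_l^2.$$
With $h:=\varepsilon_l/2+\varepsilon_{l+1}$ we have $g_v(s_{v1})=h\eta_v$, and the equation $\phi_{v1}'(s_{v1})=0$ reads
$$2B_v^2h\eta_v(h-\eta_v)=\phi_v'(s_{v1}).$$
The left-hand side vanishes for $\eta_v=0$ and is at least $32/\varepsilon_{l+1}$ for $\eta_v=\varepsilon_{l+1}$. So there is a solution $\eta_v\in[0,\varepsilon_{l+1}]$. Since $2(h-\eta_v)\ge\varepsilon_l$, it satisfies $B_v^2h\eta_v\le2^8\varepsilon_l$. This proves (7).

*Step 2: The candidate and its margins.* Fix a leaf $\omega$ and write $s:=s_\omega$. From now on, all sums run over the nodes $v$ with $v1\preceq\omega$. Define
$$w:=\pi(s)+\sum_v\alpha_ve_v,\qquad\alpha_v:=B_vg_v(s).$$
Then $\langle w,z_*\rangle=1$. For every leaf $\omega'$ we have $\langle w,z_{\omega'}\rangle=1+(s-s_{\omega'})^2\ge1$, with equality for $\omega'=\omega$. For a node $v$ of length $l$ there are three cases.

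- If $v1\preceq\omega$, then $\langle w,z_v\rangle=1-B_v(s-a_v)(b_v-s)+B_vg_v(s)\ge1$, with equality if $\alpha_v>0$.
- If $v0\preceq\omega$, then $s_v\le s\le s_v+\varepsilon_{l+1}/2$. Hence $(s-a_v)(b_v-s)\ge\varepsilon_l\varepsilon_{l+1}/4$, and $\langle w,z_v\rangle\le-1$.
- If $v$ is not a prefix of $\omega$, the two words first differ at some position $j\le l$. Then $|s-s_v|\ge\varepsilon_j-\sum_{i>j}\varepsilon_i>\varepsilon_l/2$. Hence $s\notin[a_v,b_v]$, and $\langle w,z_v\rangle\ge1$.

So $w$ satisfies all constraints of the given set and has the asserted negative margins.

*Step 3: Optimality.* By (1), it suffices to find $\alpha_*,\alpha_\omega\ge0$ with
$$w=\alpha_*z_*+\alpha_\omega z_\omega+\sum_v\alpha_vz_v.$$
The coordinates along the vectors $e_v$ agree by definition. Put $\mu_v:=B_v\alpha_v$. Since $s\ge s_{v1}$, the monotonicity of $g_v$ and (7) give $\sum_v\mu_v\le2^9\varepsilon_0=1/8$. The third coordinates agree if we set
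$$\alpha_\omega:=\tfrac12+s^2-\sum_v\mu_v\in[0,1].$$
With this choice, the second coordinates agree if and only if
$$s+2s(\tfrac12+s^2)+\sum_v\mu_v(a_v+b_v-2s)=0.$$
The left-hand side is $\phi_\omega'(s_\omega)/2$, which vanishes by (7). Finally, the first coordinate of $z_\omega$ is $\frac12+s^2\le1$, and the first coordinate of each $z_v$ is negative. Hence the first coordinates agree for some $\alpha_*\ge0$. ∎

**Theorem 13 (Lower bound).** *For all $m,L\ge1$ there is a finite subset $K$ of a Euclidean space with the following properties.*

*i) Every $z\in K$ has norm at most $2^{18\cdot4^L}$ and distance at most $1$ from a fixed subspace of dimension $3m$.*

*ii) Some $f$ with $\|f\|^2=2m$ satisfies $\langle f,z\rangle\ge1$ for all $z\in K$.*

*iii) For every $n\ge m2^{2L+3}$ there is a distribution $P$ on $K\times\{1\}$ with $\mathbb E\,\mathcal R_P(f_S)\ge mL/(32n)$.*

**Proof.** Let $K$ consist of $m$ mutually orthogonal copies of the set constructed above. Since $\|\ell_{a,b}\|\le2$ for the parameters that occur, all norms are at most
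$$2+16\varepsilon_{L-1}^{-5}\le\varepsilon_{L-1}^{-6}=2^{18\cdot4^L}.$$
The sum of the $m$ copies of $\mathbb R^3$ is the subspace required in i). For ii), take the vector $(1,0,1)$ in each copy and note that $\langle(1,0,1),\ell_{a,b}\rangle=ab+\frac12\ge0$.

To prove iii), give every node the mass $1/n$. Give every leaf and every copy of $z_*$ the mass $(L+5)/n$. The total is at most $m2^{L+1}(L+5)/n\le m2^{2L+3}/n\le1$, and we add the remaining mass to one copy of $z_*$.

By orthogonality, the SVM problem splits into one problem for each copy, so we fix a copy. Starting at the root, move from $v$ to $v1$ if $z_v$ occurs in the sample, and to $v0$ otherwise. This defines a random leaf $\omega$.

At each step, condition on which observations equal the nodes visited before. These nodes have total mass at most $L/n\le1/2$. The other observations are therefore conditionally independent, and each equals the current node with probability at most $2/n$. Hence the next bit is $0$ with conditional probability at least $(1-2/n)^n\ge1/16$. The expected number of zeros in $\omega$ is thus at least $L/16$.

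The probability that $z_*$ or some leaf of this copy is missing from the sample is at most $2^{L+1}e^{-L-5}<1/32$. Outside this event, Lemma 12 shows that every zero of $\omega$ yields a misclassified node. So the expected number of misclassified nodes in the copy is at least $L/16-L/32=L/32$. Each node has mass $1/n$, and summing over the copies proves iii). ∎

## Appendix A. Shattering and the Adapted Dimension

We call $x_1,\dots,x_v$ *$\gamma$-shattered* if for all signs $\sigma_1,\dots,\sigma_v$ there is an $f$ with $\|f\|\le1/\gamma$ and $\sigma_if(x_i)\ge1$ for all $i$. Part i) of the next lemma and its proof are essentially due to Sabato et al. (2010).

**Lemma 14.** *i) If $D\ge D(\gamma)$, every $(\gamma/2)$-shattered set has at most $6D$ points.*

*ii) There is a $\gamma$-shattered set with $\lfloor(D(\gamma)-1)/16\rfloor$ points.*

**Proof.** *i)* Let $x_1,\dots,x_v$ be $(\gamma/2)$-shattered, and decompose $z_i:=\Phi(x_i)$ as in (2) with $d=D$. Shattering implies $\|c\|_1\le(2/\gamma)\|\sum_ic_iz_i\|$ for all $c\in\mathbb R^v$. Let $\Pi$ be the orthogonal projection onto $\{c:\sum_ic_iz_i'=0\}$, and take $c=\Pi\sigma$ with uniformly random signs $\sigma$. Then $\mathbb E\|\sum_ic_iz_i\|^2\le\sum_i\|z_i''\|^2\le v\gamma^2D$. Hence
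$$v-D\le\operatorname{tr}\Pi=\mathbb E\langle\sigma,c\rangle\le\mathbb E\|c\|_1\le2\sqrt{vD},$$
which gives $v\le(1+\sqrt2)^2D\le6D$.

*ii)* Let $D:=D(\gamma)$ and $v:=\lfloor(D-1)/16\rfloor$. We may assume $v\ge1$. Then $\rho:=\rho_{D-1}>\gamma\sqrt{D-1}$. Choose $x_1,\dots,x_D$ such that the volume of the parallelepiped spanned by their feature vectors is at least half its supremum, which is positive and finite. Each $\Phi(x_i)$ then has distance at least $\rho/2$ from the span of the others, since otherwise replacing $x_i$ would more than double the volume.

Hence there are $f_i\in H$ with $f_i(x_j)=\delta_{ij}$ and $\|f_i\|\le2/\rho$. For uniformly random signs,
$$\mathbb E\Big\|\sum_{i\le2v}\sigma_if_i\Big\|^2\le\frac{8v}{\rho^2}\le\frac1{2\gamma^2}.$$
So at least $2^{2v-1}$ sign patterns on $x_1,\dots,x_{2v}$ are interpolated by functions of norm at most $1/\gamma$. Since $2^{2v-1}>\sum_{i<v}\binom{2v}i$, the Sauer–Shelah lemma gives a $\gamma$-shattered subset with $v$ points. ∎

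## Appendix B. Technical Lemmas

The first lemma finds a small set of constraints that nearly determines an SVM solution. Its proof is a simple instance of iterated randomized rounding, see Bansal (2019).

**Lemma 15 (Sparse multipliers).** *Let $z_1,\dots,z_N$ be admissible, let $I\subset[N]$, and let $d\ge0$ and $m\ge1$ be integers. There is a set $T\subset[N]\setminus I$ with $|T|\le m+2d+1$ such that*
$$\|w(J)-w_I\|\le\frac{3\rho_d}{\gamma^2\sqrt m}\qquad\text{whenever }T\subset J\subset[N]\setminus I.$$

**Proof.** Let $\alpha$ be a vector of multipliers of $w:=w_I$, and put $h:=1/(m\gamma^2)$. Starting from $\tilde\alpha=\alpha$, we modify $\tilde\alpha$ step by step. Call $j$ *free* if $0<\tilde\alpha_j<h$.

Suppose that there are $s\ge2d+2$ free indices. With the notation of (2), consider the vectors $c$ supported on the free indices with $\sum_jc_j=0$ and $\sum_jc_jz_j'=0$. They form a space of dimension at least $s/2$. The quadratic form $\|\sum_jc_jz_j''\|^2$ has trace at most $s\rho_d^2$ on this space. So the space contains a unit vector $c$ with $\|\sum_jc_jz_j\|^2\le2\rho_d^2$.

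Replace $\tilde\alpha$ by $\tilde\alpha+\xi c$. Here the random number $\xi$ has mean zero, and its two values are the positive and the negative step at which a free coordinate first reaches $0$ or $h$. Each step reduces the number of free indices, and we stop when at most $2d+1$ remain.

The sum of the coordinates never changes, so at most $m$ of them are at least $h$. The final support $T$ thus has at most $m+2d+1$ elements, and it is contained in the support of $\alpha$.

Let $\zeta:=\sum_j(\alpha_j-\tilde\alpha_j)z_j$. In conditional expectation, a step increases $\|\tilde\alpha\|_2^2$ by $\mathbb E\xi^2$ and $\|\zeta\|^2$ by at most $2\rho_d^2\,\mathbb E\xi^2$. The total increase of $\|\tilde\alpha\|_2^2$ is at most $h\gamma^{-2}$, because only coordinates in $[0,h]$ change. Hence some outcome satisfies $\|\zeta\|^2\le2\rho_d^2/(m\gamma^4)$, and we fix such an outcome.

Now let $u:=w(J)$ with $T\subset J\subset[N]\setminus I$. Then $\|u\|\le\|w\|$, and $\langle u-w,z_j\rangle\ge0$ for $j\in T$. Since $w=\zeta+\sum_{j\in T}\tilde\alpha_jz_j$, we obtain
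$$\|u-w\|^2\le-2\langle w,u-w\rangle\le2\|\zeta\|\,\|u-w\|.$$
The claim follows from $2\sqrt2\le3$. ∎

The next proof uses the inequality of Šidák (1967): jointly Gaussian centered variables $g_j$ satisfy $\mathbb P(|g_j|<t\text{ for all }j)\ge\prod_j\mathbb P(|g_j|<t)$.

**Lemma 16 (Random approximation).** *Assume **(P)**. Let $r>0$, $\lambda\ge1$ and $h:=\lceil(4Ar\sqrt\lambda)^{2/(2\beta+1)}\rceil$. Let $U$ be a centered Gaussian vector in $H_0$ with covariance $(r^2/h)\,\mathrm{id}$. Then, for all $u\in H_0$ with $\|u\|\le r$ and all $W\subset[N]$,*
$$\mathbb P\big(|\langle U-u,z_j\rangle|<1/2\text{ for all }j\in W\big)\ge\exp\big(-7(\beta+1)h-2|W|e^{-\lambda}\big).$$

**Proof.** The set $C:=\{f\in H_0:|\langle f,z_j\rangle|<1/2\text{ for all }j\in W\}$ is symmetric. Therefore
$$\mathbb P(U-u\in C)=e^{-h\|u\|^2/(2r^2)}\,\mathbb E\big[\mathbf 1_C(U)\cosh(h\langle U,u\rangle/r^2)\big]\ge e^{-h/2}\,\mathbb P(U\in C).$$

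For $i\ge0$, choose $V_i$ as in (2) with $d=\lfloor h2^{-i}\rfloor$, and let $\bar V_i:=\sum_{j\ge i}V_j$. Then $\dim\bar V_i\le h2^{1-i}$, so $\bar V_i=\{0\}$ for large $i$. With $\bar V_{-1}:=H_0$, let $\Pi_i$ be the orthogonal projection onto $\bar V_{i-1}\ominus\bar V_i$. By **(P)** and the choice of $h$,
$$\|\Pi_iz_j\|\le A(h2^{-i})^{-\beta}\le\frac{2^{\beta i}\sqrt h}{4r\sqrt\lambda}.$$
The operator $\Theta:=\sum_{i\ge0}2^{-(\beta+1)i}\Pi_i$ is an invertible contraction of $H_0$. Comparing densities gives $\mathbb P(U\in C)\ge\det\Theta\cdot\mathbb P(\Theta U\in C)$, where
$$-\ln\det\Theta\le(\beta+1)\ln2\sum_{i\ge1}i\,h2^{2-i}\le6(\beta+1)h.$$
Each $\langle\Theta U,z_j\rangle$ has variance at most $(16\lambda)^{-1}\sum_i4^{-i}\le1/(8\lambda)$. Its absolute value is therefore at least $1/2$ with probability at most $e^{-\lambda}$. By Šidák's inequality,
$$\mathbb P(\Theta U\in C)\ge(1-e^{-\lambda})^{|W|}\ge\exp(-2|W|e^{-\lambda}).$$
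Combining the three estimates proves the lemma. ∎

**Lemma 17 (Widths of the Gaussian kernel).** *For the kernel of Corollary 7, we have $\ln(1/\rho_d)\simeq d^{1/p}\ln d$ as $d\to\infty$.*

**Proof.** We use the feature map with coordinates $\big((2b)^{|\nu|}/\nu!\big)^{1/2}x^\nu e^{-b\|x\|^2}$, $\nu\in\mathbb N_0^p$. Let $m\ge2$. At most $m^p$ coordinates have $|\nu|<m$. The squares of the others sum to the probability that a Poisson variable with mean $2b\|x\|^2$ is at least $m$. Hence
$$\rho_{m^p}^2\le(2bp)^m/m!.$$

For the converse, let $x_i$ be the points of the grid $\{0,\frac1m,\dots,\frac{m-1}m\}^p$. The coefficients of each tensor-product Lagrange polynomial of this grid have absolute sum at most $(2m)^{pm}$. Multiplying the $i$-th polynomial by $e^{b\|x_i\|^2-b\|x\|^2}$ gives functions $f_i$ with $f_i(x_j)=\delta_{ij}$ and $\|f_i\|\le e^{cm\ln m}$, where $c$ depends only on $b$ and $p$.

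Decompose $z_i:=\Phi(x_i)$ as in (2) with $d=m^p-1$. There are coefficients $a_j$ with $\sum_ja_jz_j'=0$ and $\max_j|a_j|=a_i=1$ for some $i$. Then
$$1=\Big\langle f_i,\sum_ja_jz_j''\Big\rangle\le e^{cm\ln m}\,m^p\,\rho_{m^p-1}.$$
The two estimates and the monotonicity of the widths prove the claim. ∎

## References

N. Alon, S. Hanneke, R. Holzman, and S. Moran. A theory of PAC learnability of partial concept classes. In *FOCS*, 2021.

N. Bansal. On a generalization of iterated and randomized rounding. In *STOC*, 2019.

M. Belkin. Approximation beats concentration? An approximation view on inference with smooth radial kernels. In *COLT*, 2018.

B. Boser, I. Guyon, and V. Vapnik. A training algorithm for optimal margin classifiers. In *COLT*, 1992.

O. Bousquet, S. Hanneke, S. Moran, and N. Zhivotovskiy. Proper learning, Helly number, and an optimal SVM bound. In *COLT*, 2020.

K. Clarkson and P. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.*, 4, 1989.

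S. Hanneke and A. Kontorovich. Optimality of SVM: Novel proofs and tighter bounds. *Theoret. Comput. Sci.*, 796, 2019.

S. Hanneke and A. Kontorovich. Stable sample compression schemes: New applications and an optimal SVM margin bound. In *ALT*, 2021.

S. Hanneke and A. Kontorovich. Sharp margin-based generalization bounds for realizable SVM. arXiv:2609.17845, 2026.

D. Haussler, N. Littlestone, and M. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. *Inform. and Comput.*, 115, 1994.

T. Kühn. Covering numbers of Gaussian reproducing kernel Hilbert spaces. *J. Complexity*, 27, 2011.

S. Sabato, N. Srebro, and N. Tishby. Tight sample complexity of large-margin learning. In *NIPS*, 2010.

B. Schölkopf, J. Shawe-Taylor, A. Smola, and R. Williamson. Kernel-dependent support vector error bounds. In *ICANN*, 1999.

J. Shawe-Taylor, P. Bartlett, R. Williamson, and M. Anthony. Structural risk minimization over data-dependent hierarchies. *IEEE Trans. Inform. Theory*, 44, 1998.

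Z. Šidák. Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.*, 62, 1967.

V. Vapnik and A. Chervonenkis. *Theory of Pattern Recognition*. Nauka, Moscow, 1974.
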